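\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{conj}{Leighton's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\numberwithin{equation}{section}

\begin{document}

\title[Leighton's conjecture for arbitrary exponents]
{A parametric approach to Leighton's conjecture for arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

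\begin{abstract}
Leighton conjectured that a continued fraction $1+\mathrm K(a_nz^{\al_n}/1)$ with $\al_n\to\infty$ and $\log|a_n|=o(\al_n)$ has the unit circle as its natural boundary of meromorphy. Gonchar proved this for non-decreasing exponents. We prove two results which put no further restriction on the exponents. First, the conjecture always holds for the coefficients $\la a_n$, unless $\la$ lies in a set of logarithmic capacity zero. Second, it holds without exception if $\log|a_n|=O(\al_n/\log^p\al_n)$ for some $p>1$. In particular, this settles the case of constant coefficients. Both proofs view the fraction as the direction of slow growth in the parametric Poincar\'e-Perron theorem. We do not obtain the conjecture in full generality.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Consider an infinite continued fraction
\begin{equation}\label{eq:C}
f(z)=1+\cfrac{a_1z^{\al_1}}{1+\cfrac{a_2z^{\al_2}}{1+\cdots}}
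\end{equation}
with non-zero complex coefficients $a_n$ and positive integer exponents $\al_n$. Such expressions are known as {\em C-fractions}. Every non-rational power series with constant term $1$ has exactly one expansion of this form, see \cite{LS}.

\begin{definition}
Set $y_n(z)=a_nz^{\al_n}$, $s_n=\al_1+\ldots+\al_n$ and $\eps_n=\big|\log|a_n|\big|/\al_n$. We call \eqref{eq:C} a {\em Leighton fraction} if $\al_n\to\infty$ and $\eps_n\to0$.
\end{definition}

A Leighton fraction converges to a meromorphic function in the open unit disk $\bD$, see Lemma~\ref{lm:slow}.

\begin{definition}
A point of the unit circle is {\em regular} if $f$ extends meromorphically to a neighborhood of it. If there are no regular points, the circle is the {\em natural boundary} of $f$.
\end{definition}

Consecutive approximants of \eqref{eq:C} first differ in the terms $z^{s_n}$, and the gaps $s_n-s_{n-1}$ tend to infinity. The following old conjecture (see \cite{Go}) is therefore a nonlinear relative of Fabry's gap theorem.

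\begin{conj}
The unit circle is the natural boundary of every Leighton fraction.
\end{conj}

Early partial results are due to Scott and Wall \cite{SW}, Thron \cite{Th}, and Singh and Thron \cite{ST}. The main advance was made by A.~A.~Gonchar in 2006. His theorem in \cite{Go} has the following consequence.

\begin{theorem}[Gonchar]\label{th:Go}
Leighton's conjecture holds if $\al_1\le\al_2\le\ldots$.
\end{theorem}

V.~I.~Buslaev carried this result over to multipoint fractions \cite{Bu1} and to fractions with polynomial partial numerators \cite{Bu2}. This line of work compares Hankel determinants of $f$ with a transfinite diameter. As far as we know, for arbitrary exponents the conjecture has been open even when all $a_n$ equal $1$.

Our starting point is the parametric Poincar\'e-Perron theorem of Borcea, Friedland and Shapiro, see \cite[Theorem 5]{BFS} and the remark following it.

\begin{theorem}[Borcea-Friedland-Shapiro]\label{th:BFS}
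Suppose that invertible matrices $T_n$ depend analytically on parameters and converge locally uniformly to a matrix $T$, which may be singular. Suppose also that $T$ always has only one eigenvalue of maximal modulus, and that this eigenvalue is simple. Then $T_n\cdots T_1$ converges projectively to a matrix ${\bf u}{\bf w}^t$ of rank one, and the hyperplane of slow growth $\{{\bf v}:{\bf w}^t{\bf v}=0\}$ depends analytically on the parameters.
\end{theorem}

Let $f(z,\la)$ be the fraction obtained from \eqref{eq:C} by replacing every $a_n$ with $\la a_n$. For $\la\ne0$ this is again a Leighton fraction, and $f(z)=f(z,1)$. Its transfer matrices satisfy
\begin{equation}\label{eq:T}
T_n=\begin{pmatrix}1&\la y_n(z)\\1&0\end{pmatrix}\longrightarrow
\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad (z,\la)\in\bD\times\bC,
\end{equation}
and ${\bf w}^t=(1,f(z,\la)-1)$. Thus Leighton's conjecture says that the hyperplane of slow growth cannot be continued beyond the region supplied by Theorem~\ref{th:BFS}. The limit in \eqref{eq:T} does not depend on $\la$, so that $\la$ may range over the whole plane. This leads to our first result.

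\begin{theorem}\label{th:cap}
For every Leighton fraction there is a set $\mathcal E\subset\bC$ of logarithmic capacity zero such that the unit circle is the natural boundary of $f(\cdot,\la)$ for all $\la\notin\mathcal E$.
\end{theorem}

\begin{remark}
The set $\mathcal E$ has Hausdorff dimension zero. In particular, the conclusion holds for almost every real $\la$ and for almost every $\la$ with $|\la|=1$.
\end{remark}

To treat an individual fraction we have to look at those exponents which are much larger than both of their neighbors.

\begin{definition}
Put $\al_0=0$. The $n$-th {\em peak ratio} is $\rho_n=\al_n/\max(\al_{n-1},\al_{n+1})$. For $k\ge0$ set
$$\de_k=\sup\{\eps_n:\rho_n\ge2^k\},\qquad\text{where }\sup\emptyset=0.$$
\end{definition}

Every Leighton fraction satisfies $\de_k\to0$. Our main result requires this sequence to be summable.

\begin{theorem}\label{th:main}
The unit circle is the natural boundary of every Leighton fraction with $\sum_k\de_k<\infty$.
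\end{theorem}

\begin{corollary}\label{cor:log}
Let $\al_n\to\infty$ be arbitrary, and let $\log|a_n|=O(\al_n/\log^p\al_n)$ for some $p>1$. Then the unit circle is the natural boundary of \eqref{eq:C}.
\end{corollary}

\begin{remark}
If the peak ratios are bounded, then $\de_k=0$ for large $k$, and Theorem~\ref{th:main} asks nothing extra of the coefficients. Non-decreasing exponents have $\rho_n\le1$, so Theorem~\ref{th:Go} is a special case.
\end{remark}

The following quantity is the natural scale for the proof of Theorem~\ref{th:main}.

\begin{definition}
A set of integers is {\em sparse} if it contains no two consecutive numbers. The $n$-th {\em defect} of \eqref{eq:C} is
$$t_n=s_n-\max\Big\{\sum_{j\in S}\al_j\;:\;S\subset\{1,\ldots,n-1\}\text{ is sparse}\Big\}.$$
\end{definition}

The maximum here bounds the degree of the $(n-1)$-st approximant, while $s_n$ is its order of contact with $f$ at the origin.

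\begin{proposition}\label{pr:defect}
The unit circle is the natural boundary of every Leighton fraction with $\limsup t_n/s_n>0$.
\end{proposition}

Proposition~\ref{pr:defect} has a short proof and also contains Theorem~\ref{th:Go}, see Lemma~\ref{lm:comb}. The difficulty of Theorem~\ref{th:main} lies in the opposite case $t_n=o(s_n)$, where asymptotics with an error $e^{o(s_n)}$ are too rough.

\begin{remark}\label{rem:short}
These results fall short of the full conjecture. They leave open the fractions for which $t_n=o(s_n)$ and $\sum_k\de_k=\infty$ hold simultaneously. For these we have only Theorem~\ref{th:cap}, and we cannot exclude that $1\in\mathcal E$.
\end{remark}

\begin{remark}
Besides the viewpoint of \cite{BFS} we borrow several classical ideas. Lemma~\ref{lm:ext} is an argument of Hartogs-Rothstein-Siciak type from the theory of separate analyticity. Lemma~\ref{lm:index} is modeled on proofs of Ostrowski's overconvergence theorem. Bounding normalized remainders near a regular point goes back to M.~Riesz and Agmon \cite{Ag}. The iteration of Lemma~\ref{lm:half} adapts Domar's proof \cite{Do} of Levinson's $\log\log$ theorem.
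\end{remark}

We prove Theorem~\ref{th:cap} in \S\ref{s2} and the other statements in \S\ref{s3}. Applications to $q$-fractions and to the enumeration of trees occupy \S\ref{s4}, and \S\ref{s5} lists some open questions. Two elementary identities are verified in the appendix.

\section{Proving the parametric theorem}\label{s2}

We begin with the case of Theorem~\ref{th:BFS} that we need. We include the contraction argument, since the matrices \eqref{eq:T} are singular for $z\la=0$. (The convergence itself is Worpitzky's classical criterion.) Introduce the tails
$$f_n(z,\la)=1+\cfrac{\la y_n(z)}{1+\cfrac{\la y_{n+1}(z)}{1+\cdots}},\qquad f_1=f.$$

\begin{lemma}\label{lm:slow}
Each tail converges locally uniformly to a holomorphic map $f_n:\bD\times\bC\to\bP^1$, which equals $1$ for $z\la=0$. Moreover, $f_n=1+\la y_n/f_{n+1}$, and $f_n\to1$ locally uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
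Fix a bidisk $|z|<r<1$, $|\la|<R$. There $|y_n|\le(e^{\eps_n}r)^{\al_n}\to0$, so that $|\la y_n|\le1/8$ for $n\ge n_0$. For these $n$ the map $w\mapsto1+\la y_n/w$ sends the disk $|w-1|\le1/2$ into the smaller disk $|w-1|\le2|\la y_n|$, and its derivative has modulus at most $1/2$. The approximants of $f_n$ are compositions of such maps evaluated at $w=1$. Hence they converge uniformly to a holomorphic function with $|f_n-1|\le2|\la y_n|$.

For $n<n_0$ the tail $f_n$ is the quotient of the two coordinates of the holomorphic vector $T_n\cdots T_{n_0-1}(f_{n_0},1)^t$. This vector never vanishes. Indeed, the matrices are invertible if $z\la\ne0$, and otherwise the vector equals $(1,1)^t$.
\end{proof}

We use three standard facts. Sets of capacity zero will be called polar.
\begin{enumerate}
\item[(A)] (Brelot-Cartan, \cite[Theorem 3.4.2]{Ra}.) The supremum $v$ of a uniformly bounded from above family of subharmonic functions coincides, outside a polar set, with its upper semicontinuous regularization $v^*$.
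\item[(B)] (Levi's extension theorem, \cite[\S3.6]{JP}.) A meromorphic function on a domain in $\bC^2$ extends meromorphically to the envelope of holomorphy of this domain. For a complete Reinhardt domain the envelope is the logarithmically convex hull.
\item[(C)] (Heilermann-Stieltjes, \cite[Ch.~7]{JT}.) The formal expansion of the fraction $f(z,\la)$ in powers of $\la$ is $1+\sum_{k\ge1}c_k\la^k$, where $c_k$ is a polynomial in $y_1,\ldots,y_k$, and
$$\det(c_{i+j-1})_{i,j=1}^n=Y_1Y_3\cdots Y_{2n-1},\qquad Y_m:=y_1y_2\cdots y_m.$$
\end{enumerate}

\begin{notation}
Take $z_1\in\bD$, $r>1-|z_1|$ and $M\ge1$. Whenever $f(z_1,\la)\ne\infty$, write $f(z,\la)=\sum_{k\ge0}b_k(\la)(z-z_1)^k$ near $z_1$. Denote by $\La(z_1,r,M)$ the set of all such $\la$ for which $|b_k(\la)|\le Mr^{-k}$ for every $k\ge0$. By Lemma~\ref{lm:slow} this set is closed.
\end{notation}

\begin{lemma}\label{lm:ext}
Suppose that $\La=\La(z_1,r,M)$ is not polar. Then there are open disks $U_0\subset U$ centered at $z_1$, with $U_0\subset\bD$ and $U\not\subset\overline\bD$, such that $f$ extends meromorphically from $U_0\times\bC$ to $U\times\bC$.
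\end{lemma}

\begin{proof}
Countable unions of closed polar sets are polar. Hence there is $\la_1\in\La$ every neighborhood of which meets $\La$ in a non-polar set. Choose a disk $V$ around $\la_1$ and $r_0<1-|z_1|$ such that $|f|\le2M$ on $U_0\times V$, where $U_0=\{|z-z_1|<r_0\}$. The functions
$$v_k(\la)=\frac1k\log^+\frac{|b_k(\la)|\,r^k}{2M},\qquad k\ge1,$$
are subharmonic in $V$. They do not exceed $\log(r/r_0)$ by Cauchy's estimates, and they vanish on $\La\cap V$. Put $v=\sup_kv_k$. By (A) there is $\la_0\in\La\cap V$ with $v^*(\la_0)=0$.

Take $r_1$ with $1-|z_1|<r_1<r$ and set $U=\{|z-z_1|<r_1\}$. By upper semicontinuity, $v^*<\log(r/r_1)$ in a disk $V_0\subset V$ centered at $\la_0$. Thus $|b_k|\le2Mr_1^{-k}$ in $V_0$, and the Taylor series extends $f$ holomorphically to $U\times V_0$. We obtain a meromorphic function on
$$(U_0\times\bC)\cup(U\times V_0).$$
This is a complete Reinhardt domain with center $(z_1,\la_0)$, and its logarithmically convex hull is $U\times\bC$. It remains to apply (B).
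\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cap}]
Let $\mathcal E$ be the union of the sets $\La(z_1,r,M)$ over all admissible triples with $z_1\in\mathbb Q+i\mathbb Q$ and $r,M\in\mathbb Q$. Poles are isolated, so if $f(\cdot,\la)$ has a regular point, then it extends holomorphically across some point of the circle. In that case $\la\in\mathcal E$ by Cauchy's estimates. It suffices to show that each $\La(z_1,r,M)$ is polar.

Otherwise Lemma~\ref{lm:ext} extends $f$ to $U\times\bC$. The points where the extension is not holomorphic form an analytic set. This set misses $U_0\times\{0\}$, because $f=1$ there. Hence it meets $U\times\{0\}$ in a discrete set. Off this discrete set the Taylor coefficients of the extension at $\la=0$ are holomorphic in $z$. By the identity theorem they equal the polynomials $c_k(z)$ from (C).

Consequently there is a point $z$ with $|z|>1$ at which $\sum c_k(z)\la^k$ has a positive radius of convergence, say $|c_k(z)|\le C^k$ for all $k\ge1$. Expanding the determinant in (C) we get
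$$|Y_1Y_3\cdots Y_{2n-1}|\le n!\,C^{n^2}.$$
On the other hand, $|y_j(z)|\ge(e^{-\eps_j}|z|)^{\al_j}\to\infty$. Thus $|Y_m|\ge c\,(2C)^m$ for some $c>0$ and all $m$, and the left-hand side is at least $c^n(2C)^{n^2}$. For large $n$ this is a contradiction.
\end{proof}

\section{Proving the results on individual fractions}\label{s3}

From now on $\la=1$. We first collect the properties of the defects.

\begin{lemma}\label{lm:comb}
One has $\al_n\le t_n\le s_n$, $n\le2t_n$ and $t_n/n\to\infty$. Moreover, for $k\ge0$,
\begin{equation}\label{eq:low}
\sum_{j\le n,\ \rho_j<2^k}\al_j\le2^{k+2}\,t_n.
\end{equation}
\end{lemma}

\begin{proof}
Write $t_n=\sum_{j\in I}\al_j$, where $I$ is the complement in $\{1,\ldots,n\}$ of an optimal sparse set. Since $n\in I$, we have $\al_n\le t_n\le s_n$. Put $m_j=\min(\al_j,\al_{j+1})$. For $1\le j\le n$ at least one of $j$, $j+1$ lies in $I$, so that $m_1+\ldots+m_n\le2t_n$. As $m_j\ge1$ and $m_j\to\infty$, this gives $n\le2t_n$ and $t_n/n\to\infty$. Finally, $\rho_j<2^k$ implies
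$$\al_j\le2^k\min\big(\al_j,\max(\al_{j-1},\al_{j+1})\big)\le2^k(m_{j-1}+m_j),$$
where $m_0=0$. Summation gives \eqref{eq:low}.
\end{proof}

The {\em continuants} of \eqref{eq:C} are the polynomials
$$K_{m,n}=\sum_S\prod_{j\in S}y_j,$$
where $S$ runs over the sparse subsets of $\{m,\ldots,n\}$. In particular, $K_{m,n}=1$ for $n<m$. Clearly,
\begin{equation}\label{eq:Kbound}
K_{m,n}(0)=1,\qquad|K_{m,n}|\le\prod_{j=m}^n(1+|y_j|).
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lm:id}
Let $F_0,F_1,\ldots$ be holomorphic functions in a domain, satisfying
\begin{equation}\label{eq:rec}
F_{n-1}=F_n+y_nF_{n+1},\qquad n\ge1.
\end{equation}
Then for $n\ge1$ and $1\le m\le N$ one has
\begin{align}
y_1\cdots y_n\,F_{n+1}&=(-1)^{n-1}\big(K_{2,n-1}F_0-K_{1,n-1}F_1\big),\label{eq:fw}\\
K_{1,N-1}F_m&=K_{m+1,N-1}F_0+(-1)^{N+1-m}\,y_m\cdots y_N\,K_{1,m-2}F_{N+1}.\label{eq:two}
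\end{align}
\end{lemma}

{\em For the rest of this section we assume that $f$ has a regular point.} Under the hypothesis of either Proposition~\ref{pr:defect} or Theorem~\ref{th:main} we shall derive a contradiction.

\begin{notation}
We use the coordinate $\zeta=x+i\theta$, where $z=e^\zeta$, and the closed disks $B_r=\{|\zeta-i\theta_0|\le r\}$. Since poles are isolated, we can choose $\theta_0$, $h\in(0,1]$ and $C_0\ge1$ so that $f$ is holomorphic near $B_h$ and $|f|\le e^{C_0}$ on $B_h$. Let $\{F_n\}$ be the solution of \eqref{eq:rec} with $F_0=f$ and $F_1=1$. All $F_n$ are holomorphic near $B_h$, and the functions
$$\Phi_n=\log\max\big(|F_n|,|F_{n+1}|\big)$$
are subharmonic there. Finally, with $u^\pm=\max(\pm u,0)$, put
$$w_j(x)=\log|y_j|=\log|a_j|+\al_jx,\qquad W_n^\pm(x)=\sum_{j=1}^nw_j(x)^\pm,\qquad E=\max_j\eps_j.$$
\end{notation}

For $x<0$ the sequence $(-1)^ny_1\cdots y_nF_{n+1}$ is the slowly growing solution of the recurrence with the transfer matrices \eqref{eq:T}. Our assumption lets us follow this solution across the circle $x=0$.

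\begin{lemma}\label{lm:basic}
The following holds on $B_h$.
\begin{enumerate}
\item[(i)] $\Phi_n\le C_0+n+W_n^-(x)\le(C_0+E+2)s_n$ for $n\ge1$.
\item[(ii)] If $x<0$, then $\log|F_n|=o(n)$ outside a countable set of points.
\item[(iii)] If $x>0$, then $\limsup t_n^{-1}\log|F_{n+1}|\le-x/2$.
\item[(iv)] $\max_{B_{h/2}}\Phi_n^+=o(s_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:rec} we have $\Phi_n\le\Phi_{n-1}+\log2+w_n^-$. Also $\Phi_0\le C_0$ and $|w_j|\le(E+1)\al_j$.

(ii) Lemma~\ref{lm:slow} and induction give $F_n=1/(f_2\cdots f_n)$ in $\bD$, where $f_j\to1$. It suffices to exclude the zeros and poles of the $f_j$.

(iii) Only finitely many terms of $c(x)=\sum_j\big(\al_jx/2-w_j(x)\big)^+$ are non-zero. For every sparse $S\subset\{1,\ldots,n-1\}$ we have
$$\sum_{j\le n,\ j\notin S}w_j(x)\ge\frac x2\,t_n-c(x).$$
Dividing \eqref{eq:fw} by $y_1\cdots y_n$ we get $\log|F_{n+1}|\le C_0+n\log2+c(x)-xt_n/2$. Now use $n=o(t_n)$.

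(iv) The functions $\Phi_n^+/s_n$ are uniformly bounded by (i). They tend to $0$ almost everywhere: for $x<0$ by (ii), and for $x>0$ by (i), since then $W_n^-(x)$ is bounded in $n$. Hence their integrals over $B_h$ tend to $0$. Apply the sub-mean value inequality on disks of radius $h/2$.
\end{proof}

Statements (ii) and (iii) are incompatible with a uniform bound on the scale $t_n$.

\begin{lemma}\label{lm:index}
For every $r\in(0,h]$ one has $t_n^{-1}\max_{B_r}\Phi_n\to+\infty$.
\end{lemma}

\begin{proof}
Otherwise the subharmonic functions $u_n=t_n^{-1}\log|F_{n+1}|$ are uniformly bounded from above on $B_r$ along a subsequence. By Lemma~\ref{lm:basic}\,(ii), (iii) we have $\limsup u_n\le-x^+/2$ almost everywhere. Moreover, $u_n(\zeta_0)\to0$ at some point $\zeta_0\in B_{r/4}$ with negative real part. The disk $B$ of radius $r/2$ around $\zeta_0$ lies in $B_r$ and meets the half-plane $x>0$. Along our subsequence, the sub-mean value inequality and Fatou's lemma yield
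$$0=\lim u_n(\zeta_0)\le\frac1{|B|}\int_B\limsup u_n\,dx\,d\theta\le-\frac1{2|B|}\int_Bx^+\,dx\,d\theta<0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:defect}]
If $s_n=O(t_n)$ along a subsequence, then Lemma~\ref{lm:basic}\,(i) contradicts Lemma~\ref{lm:index}.
\end{proof}

For Theorem~\ref{th:main} we must improve the bound $o(s_n)$ of Lemma~\ref{lm:basic}\,(iv) to $O(t_n)$ along a subsequence. The contraction of Lemma~\ref{lm:slow} is not available close to the circle. The next lemma replaces it by a contraction on average over $\theta$.

\begin{lemma}\label{lm:two}
For $1\le n<N$ one has on $B_h$
\begin{equation}\label{eq:contr}
\Phi_n\le G_N+\max\big(C_0,\ \Phi_N-(W_N^--W_n^-)\big),
\end{equation}
where $G_N=2N+W_N^+-\log|K_{1,N-1}|$. The function $G_N$ is defined for all $\zeta$, takes values in $[0,+\infty]$, and satisfies
\begin{equation}\label{eq:Jensen}
\frac1{2\pi}\int_0^{2\pi}G_N(x+i\theta)\,d\theta\le2N+W_N^+(x).
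\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:two} with $m=n$ and $m=n+1$. By \eqref{eq:Kbound}, the coefficient of $F_0$ has modulus at most $2^N\exp W_N^+$. The coefficient of $F_{N+1}$ has modulus at most $2^N\exp\big(W_N^+-(W_N^--W_n^-)\big)$. Since $2^{N+1}\le e^{2N}$, we obtain \eqref{eq:contr}. The inequality $G_N\ge0$ also follows from \eqref{eq:Kbound}. Finally, $K_{1,N-1}(0)=1$, so by Jensen's formula the mean of $\log|K_{1,N-1}|$ over any circle $|z|=e^x$ is non-negative.
\end{proof}

Now we show that any bound for $\Phi_n/s_n$ can be halved at the price of shrinking the disk. Put $A=C_0+16+32E$.

\begin{lemma}\label{lm:half}
Let $0<\sigma\le1/2$, $\eta>0$, $r\le h$, and let $\nu\ge1$ and $k\ge0$ be integers. Assume that
$$t_n\le\sigma s_n\quad\text{and}\quad\max_{B_r}\Phi_n\le\eta s_n\qquad\text{for all }n\ge\nu,$$
and that $\Delta:=8\de_k+8\eta+16A\,2^k\sigma/\eta$ is less than $r$. Then
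$$\max_{B_{r-\Delta}}\Phi_n\le\tfrac12\eta s_n\qquad\text{for all }n\ge\nu.$$
\end{lemma}

\begin{proof}
Fix $n\ge\nu$, and let $N$ be the least index with $s_N\ge2s_n$. Since $\al_N\le t_N\le s_N/2$, we have $s_N\le2s_{N-1}<4s_n$. Put $\tau=\sigma s_n$. By Lemma~\ref{lm:comb},
$$1\le t_n\le\tau,\qquad t_N\le4\tau,\qquad n\le2\tau,\qquad N\le8\tau.$$
Next, put $e_j=(\eps_j-\de_k)^+\al_j$ and $P=2^{k+2}E$. Then $e_j=0$ if $\rho_j\ge2^k$, and $e_j\le E\al_j$ in any case. Using \eqref{eq:low} we get
\begin{equation}\label{eq:e}
|w_j(x)-\al_jx|\le\de_k\al_j+e_j,\qquad\sum_{j\le m}e_j\le Pt_m\quad\text{for all }j,m\ge1.
\end{equation}
We split $B_r$ into three parts.

{\em To the right,} where $x\ge\de_k$, \eqref{eq:e} gives $W_n^-\le Pt_n$. By Lemma~\ref{lm:basic}\,(i),
$$\Phi_n\le(C_0+2+P)\tau\le A\,2^k\tau.$$

{\em To the left,} where $x\le-\de_k-2\eta$, \eqref{eq:e} gives $w_j\le e_j-2\eta\al_j$. Hence $W_N^+\le4P\tau$ and
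$$W_N^--W_n^-\ge2\eta(s_N-s_n)-4P\tau\ge\eta s_N-4P\tau.$$
As $\Phi_N\le\eta s_N$, inequality \eqref{eq:contr} becomes $\Phi_n\le G_N+C_0+4P\tau$. The right-hand side is non-negative. By \eqref{eq:Jensen} its mean over $\theta\in[0,2\pi]$ is at most $(C_0+16+8P)\tau\le A\,2^k\tau$.

{\em In the remaining strip,} which has width $2(\de_k+\eta)$, we only use $\Phi_n\le\eta s_n$.

Take $\zeta\in B_{r-\Delta}$, and let $B\subset B_r$ be the disk of radius $\Delta$ around $\zeta$. The part of $B$ inside the strip has area at most $4\Delta(\de_k+\eta)$. A vertical chord of $B$ is shorter than $2\pi$. So, if it lies outside the strip, the integral of $\Phi_n$ over it is at most $2\pi A\,2^k\tau$. Therefore
$$\Phi_n(\zeta)\le\frac1{\pi\Delta^2}\int_B\Phi_n\,dx\,d\theta
\le\frac{4(\de_k+\eta)}{\pi\Del ta}\,\eta s_n+\frac{4A\,2^k\sigma s_n}{\Delta}.$$
By the choice of $\Delta$, each of the two terms is at most $\eta s_n/4$.
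\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:defect} we may assume that $t_n/s_n\to0$. Then there are infinitely many indices $\nu$ such that
\begin{equation}\label{eq:record}
t_n/s_n\le t_\nu/s_\nu\qquad\text{for all }n\ge\nu.
\end{equation}
Since $\sum\de_k<\infty$, we can fix $j_0\ge1$ with
$$\sum_{j>j_0}\big(8\de_{\lfloor j/2\rfloor}+16A\,2^{-j/2}\big)\le h/8.$$
Put $\eta_*=h/256$. Take $\nu$ satisfying \eqref{eq:record} and set $\sigma=t_\nu/s_\nu$. If $\nu$ is large, then $2^{j_0}\sigma<\eta_*$, and Lemma~\ref{lm:basic}\,(iv) gives $\Phi_n\le\eta_*s_n$ on $B_{h/2}$ for all $n\ge\nu$. Let $J>j_0$ be the integer with $\eta_*\le2^J\sigma<2\eta_*$.

Starting from $r=h/2$, apply Lemma~\ref{lm:half} successively for $j=J,J-1,\ldots,j_0+1$, each time with $\eta=2^j\sigma$ and $k=\lfloor j/2\rfloor$. The radius decreases in total by at most
$$\sum_{j=j_0+1}^J\big(8\de_{\lfloor j/2\rfloor}+16A\,2^{-j/2}+8\cdot2^j\sigma\big)\le\frac h8+32\eta_*=\frac h4,$$
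so all the steps are legitimate. In the end $\Phi_n\le2^{j_0}\sigma s_n$ on $B_{h/4}$ for all $n\ge\nu$. For $n=\nu$ this reads
$$\max_{B_{h/4}}\Phi_\nu\le2^{j_0}\,t_\nu.$$
This holds for infinitely many $\nu$ with the same $j_0$, contrary to Lemma~\ref{lm:index}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
If $\rho_n\ge2^k$, then $\al_n\ge2^k$. Hence $\de_k=O(k^{-p})$, and Theorem~\ref{th:main} applies.
\end{proof}

\section{Application to $q$-fractions and plane trees}\label{s4}

The choice $a_n=1$, $\al_n=n$ gives the Rogers-Ramanujan fraction. Its natural boundary is usually explained by modularity. Corollary~\ref{cor:log} shows that the boundary survives any reordering of the terms.

\begin{corollary}
If $a\ne0$ and $(\al_n)$ is any permutation of the positive integers, then the unit circle is the natural boundary of $1+\mathrm K(az^{\al_n}/1)$.
\end{corollary}

\begin{example}
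Let $\al_{2n-1}=n$ and $\al_{2n}=n^2$. The even indices form a sparse set, so that $t_n=O(n^2)$, whereas $s_n$ is of order $n^3$. Thus neither Theorem~\ref{th:Go} nor Proposition~\ref{pr:defect} applies. Here $\rho_{2n-1}\le1$ and $\rho_{2n}=n^2/(n+1)$. By Theorem~\ref{th:main} the circle is the natural boundary whenever
$$\log|a_{2n-1}|=o(n)\quad\text{and}\quad\log|a_{2n}|=O(n^2/\log^pn)\ \text{ for some }p>1.$$
\end{example}

Fractions with $a_n=-1$ count trees, see \cite{Fl}. Give a vertex of depth $j\ge1$ in a rooted plane tree the weight $\al_j$, and give the root the weight $0$. Let $N_m$ be the number of rooted plane trees of total weight $m$.

\begin{proposition}
For any positive integers $\al_j\to\infty$, the series $\sum_mN_mz^m$ extends meromorphically to $\bD$ and has the unit circle as its natural boundary. In particular, the numbers $N_m$ satisfy no non-trivial linear recurrence with polynomial coefficients.
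\end{proposition}

\begin{proof}
A plane tree is a root followed by a finite sequence of plane trees. So the trees of height at most $n$ are generated by the reciprocal of the $n$-th approximant of \eqref{eq:C} with all $a_j=-1$. By Lemma~\ref{lm:slow} the series equals $1/f$ near the origin, and Corollary~\ref{cor:log} applies. A recurrence would give a linear differential equation for $1/f$ with polynomial coefficients. Then all but finitely many points of the circle would be regular.
\end{proof}

\section{Related questions and open problems}\label{s5}

\subsection{} Leighton's conjecture is equivalent to the statement that one can always take $\mathcal E=\{0\}$ in Theorem~\ref{th:cap}. A test case is the example of \S\ref{s4} with $a_{2n-1}=1$ and $|a_{2n}|=\exp(\pm n^2/\log\log(n+2))$, the signs being arbitrary.

\begin{problem}
Can the set $\mathcal E$ always be chosen countable?
\end{problem}

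\subsection{} Jensen's formula is the only lower bound for continuants used above. It is tempting to compare a continuant with its largest term instead, but there can be massive cancellation. For instance, the C-fraction of $(1+z^m)/(1+z^{m-1})$ is finite, all its remainders $F_n$ have at most two terms, and its exponents are $m-1,1,1,m-3,1,1,\ldots$. Its last numerator has degree at most $m$, although it is a sum involving a term of degree about $m^2/4$. It would be useful to know how unevenly, as a function of $\arg z$, such cancellation can be distributed.

\subsection{} Do Theorems~\ref{th:cap} and~\ref{th:main} extend to the multipoint and polynomial fractions of \cite{Bu1} and \cite{Bu2}?

\section{Appendix. On two identities for continuants}\label{s6}

Sorting the sparse subsets of $\{m,\ldots,n\}$ according to whether they contain $m$, respectively $n$, we get
\begin{equation}\label{eq:Krec}
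K_{m,n}=K_{m+1,n}+y_mK_{m+2,n}=K_{m,n-1}+y_nK_{m,n-2},\qquad m\le n.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lm:id}]
By \eqref{eq:rec} and \eqref{eq:Krec}, the two sequences
$$(-1)^{n-1}y_1\cdots y_nF_{n+1}\quad\text{and}\quad K_{2,n-1}F_0-K_{1,n-1}F_1$$
satisfy $u_{n+1}=u_n+y_nu_{n-1}$ for $n\ge2$. Both start with $u_1=F_0-F_1$ and $u_2=F_0-(1+y_1)F_1$. This proves \eqref{eq:fw}.

For \eqref{eq:two} define
\begin{align*}
X_m&=K_{m+1,N-1}\quad(0\le m\le N),& X_{N+1}&=0,\\
Z_m&=(-1)^{N+1-m}y_m\cdots y_NK_{1,m-2}\quad(1\le m\le N+1),& Z_0&=0.
\end{align*}
By \eqref{eq:Krec} both sequences satisfy \eqref{eq:rec} for $1\le n\le N$, and $X_0=Z_{N+1}=K_{1,N-1}$. Hence
$$V_m=K_{1,N-1}F_m-X_mF_0-Z_mF_{N+1}$$
is a solution with $V_0=V_{N+1}=0$. From $V_{N+1}=0$ and $X_N=1$ we get $V_m=V_NX_m$ for all $m$. Then $V_NK_{1,N-1}=V_0=0$. Since $K_{1,N-1}\not\equiv0$, all $V_m$ vanish identically.
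\end{proof}

\end{document}
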